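\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\AAA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
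\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\Ver}{\mathtt{V}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hk}{\mathrm{Hk}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\tw}[1]{\langle #1\rangle}

\title{Ihara's lemma for definite unitary groups via partial Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
X.~Yang proved cases of the Ihara lemma conjectured by Clozel, Harris, and Taylor by combining a torsion vanishing theorem with the unipotent categorical local Langlands correspondence. We deduce the same result from the vanishing theorem by a direct argument on the special fiber of a unitary Shimura variety. It uses semistable nearby cycles, partial Frobenius maps, and a computation on $\PP^1$.
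\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

For a prime $p\nmid N$, the modular curve of level $\Gamma_1(N)\cap\Gamma_0(p)$ maps in two ways to the curve of level $\Gamma_1(N)$. By a lemma of Ihara \cite{Ihara}, the two pullbacks on $H^1$ modulo $\ell$ are jointly injective away from Eisenstein classes. Clozel, Harris, and Taylor conjectured an analogue in higher rank, in the following setting.

Let $\sF$ be a CM field containing an imaginary quadratic field $\sK$, with maximal totally real subfield $\sF^+$. Let $\sG/\QQ$ be the unitary similitude group of a central division algebra $\sD/\sF$ of degree $n\geq2$ with an involution of the second kind, and suppose that $\sG(\RR)$ is compact modulo its center. Let $p=\wp\wp^c$ split in $\sK$, and let $v\mid\wp$ be a place of $\sF$ at which $\sD$ splits. Write $F=\sF_v$, and let $q$ be the order of its residue field. Then
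$$\sG(\QQ_p)=\QQ_p^\times\times\GL_n(F)\times\prod_{w\mid\wp,\ w\neq v}\sD_w^\times .$$
Choose a level $K^v=K^pK_p^v$ away from $v$, with $K^p=\prod_rK_r$ neat. Put $\Lambda=\overline\FF_\ell$ with $\ell\neq p$, and
$$\cA=H^0(\sG(\QQ)\backslash\sG(\AAA_f)/K^v,\Lambda).$$
Let $S\ni p,\ell$ be a finite set of primes outside which $\sF$ is unramified and $K_r$ is hyperspecial. The group $\GL_n(F)$ and the spherical Hecke algebra $\TT^S$ act on $\cA$. A maximal ideal $\fm\subset\TT^S$ in the support of $\cA$ has a semisimple Galois representation $\rho_\fm\colon\Gal(\overline\sF/\sF)\to\GL_n(\Lambda)$, which is unramified at $v$ if $\cA_\fm^{\GL_n(O_F)}\neq0$.

\begin{conj}[{\cite[Conjecture B]{CHT}}]\label{conj}
For non-Eisenstein $\fm$, the irreducible $\GL_n(F)$-submodules of $\cA_\fm$ are Whittaker-generic, that is, they have Whittaker models.
\end{conj}

The purpose of this paper is to give a simpler proof of the following theorem of Yang \cite[Theorem 1.2]{Yang}.

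\begin{thm}[Corollary \ref{cor-main}]\label{thm-A}
Suppose that $\cA_\fm^{\GL_n(O_F)}\neq0$ and that
\begin{enumerate}[(i)]
\item $\ell$ is banal: $\ell\nmid|\GL_n(\FF_q)|$;
\item $\rho_\fm(\Frob_v)$ has $n$ distinct eigenvalues;
\item $F/\QQ_p$ is unramified of degree at least $2$;
\item $\fm$ is cohomologically generic (Definition \ref{def-generic}).
\end{enumerate}
Then every irreducible $\GL_n(F)$-submodule of $\cA_\fm$ is Whittaker-generic.
\end{thm}

\begin{rmk}
Boyer \cite{Boyer1,Boyer2} studies Conjecture \ref{conj} under other hypotheses. Torsion vanishing was used for level raising by Thorne \cite{Thorne}. The special fibers that appear below were described at hyperspecial level by Helm, Tian, and Xiao \cite{HTX}, and Tao \cite{Tao} has applied their explicit geometry to statements of Ihara type.
\end{rmk}

We also recover the second form of Yang's result, \cite[Theorem 1.6]{Yang}. Let $I$ be the upper triangular Iwahori subgroup, $\cH$ its Hecke algebra over $\Lambda$, and $T_j,\theta_i$ the Bernstein generators (\S\ref{ss-hecke}). For $x\in(\Lambda^\times)^n$, a superscript $x$ denotes the generalized eigenspace on which $\theta_i$ has eigenvalue $x_i$ for all $i$. Set
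$$P_x=\{(x_i,x_l)\mid i<l,\ x_i=qx_l\}.$$

\begin{thm}[Corollary \ref{cor-main}]\label{thm-B}
Keep the hypotheses of Theorem \ref{thm-A}. If $x,x'$ are orderings of the eigenvalues of $\rho_\fm(\Frob_v)$ with $P_{x'}\subseteq P_x$, then suitable elements of $\cH$ induce a surjection $\cA_\fm^{I,x}\to\cA_\fm^{I,x'}$ and an injection $\cA_\fm^{I,x'}\to\cA_\fm^{I,x}$.
\end{thm}

Call a common eigenvector $f\neq0$ of the $\theta_i$ \emph{degenerate} if $T_jf=qf$ for some $1\leq j<n$. Call a weight $x$ \emph{regular} if its entries are distinct. A short computation in $\cH$ reduces both theorems to the absence of degenerate vectors. Following Yang, we compare $\cA$ with a Shimura variety $\Sh$ of signature $(1,n-1)\times(n-1,1)$, which has dimension $d=2n-2$. Our main step is the following statement.

\begin{thm}[Theorem \ref{thm-nonvanishing}]\label{thm-C}
Assume (iii) and $\ell\nmid q+1$, and let $K^v$ be as in \S\ref{ss-signatures}. If $\cA^I$ has a degenerate vector of regular weight killed by $\fm$, then $H^{d-2}(\Sh,\Lambda)_\fm$ or $H^{d-1}(\Sh,\Lambda)_\fm$ is non-zero.
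\end{thm}

Here is an outline of the proof. At Iwahori level, $\Sh$ has a model which is locally a product of two semistable schemes. Its cohomology therefore has a filtration with $n^2$ pieces, indexed by pairs of branches. A degenerate vector behaves like a locally constant function on a union of two families of projective lines. By excision it contributes to the piece $(j,j+1)$ or $(j+1,j)$, below the middle degree. On the piece $(i,l)$, Frobenius acts as $\theta_i/\theta_l$ and a partial Frobenius acts as $\theta_i$. At a regular weight these eigenvalues tell the pieces apart, so the contribution cannot cancel.

Yang's proof passes to coherent sheaves on the stack of Langlands parameters. It needs Zhu's categorical correspondence \cite{Tame}, which rests on Bezrukavnikov's equivalence modulo $\ell$. It also needs the compatibility of that correspondence with Weil restriction, a Hecke-equivariant coherent formula for the cohomology of $\Sh$, and a computation of the coherent Springer sheaf. The proof of Theorem \ref{thm-C} uses none of these, and no perfectoid geometry.

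\begin{rmk}
As in \cite{Yang}, hypothesis (iv) enters only through the vanishing theorem of Yang and Zhu, which we quote as Theorem \ref{thm-YZ}. In this generality its proof does use \cite{Tame}, and we do not reprove it. For earlier cases see \cite{CS,Kos}.
\end{rmk}

Several ideas are borrowed. The choice of $\Sh$, the use of torsion vanishing, and the reduction to one simple root are Yang's; Proposition \ref{prop-rank-one} is a geometric counterpart of the sequences (S1) and (S2) in \cite{Yang}. The filtration is the Wakimoto filtration of \cite{AB}. Centrality of nearby cycles is due to Gaitsgory \cite{Gai} and is known in mixed characteristic \cite{ALWY}; we prove the case we need by running Gaitsgory's argument on a space of matrices. Canonical isomorphisms between braid objects go back to Rouquier \cite{Rou}. Our space $\cY$ is modeled on the Igusa stacks of \cite{DHKZ}. The operators $\Theta_U$ are $S$-operators in the sense of \cite{XZ}, and Lemma \ref{lemma-hecke} is an elementary case of the identity ``$S=T$'' of \cite{YZ}.

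In \S\ref{s-rep} we reduce Theorems \ref{thm-A} and \ref{thm-B} to a statement about degenerate vectors. In \S\ref{s-sheaves} we construct the sheaves that are needed. In \S\ref{s-proof} we apply them to $\Sh$.

\subsection{Notations and conventions}
We assume (iii) throughout, so $p$ is a uniformizer of $F$. Put $k=\overline\FF_q$ and trivialize $\Lambda(1)$ over $k$. Functors on sheaves are derived, derived categories are stable $\infty$-categories, and $\cF\tw m=\cF[-2m](-m)$. In characteristic $p$ we pass to perfections, which does not change \'etale cohomology. For a functor from perfect rings to groupoids, sheaves and cohomology are defined as limits over the affine schemes mapping to it. The functor need not be representable, and proper base change holds for representable proper maps.

\section{Representation theoretic reductions}\label{s-rep}

\subsection{The Iwahori--Hecke algebra}\label{ss-hecke}
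A \emph{chain} in $F^n$ is a sequence of lattices $(L_a)_{a\in\ZZ}$ with $L_{a-1}\subset L_a$ of colength one and $L_{a-n}=pL_a$. The set of chains is $\GL_n(F)/I$. The \emph{$j$-panel} of $L$ consists of the $q+1$ chains that agree with $L$ at all indices $a\not\equiv j\pmod n$. Define $T_j,T_\Pi\in\cH$ by their action on functions of chains: $T_jf(L)$ is the sum of $f$ over the other $q$ chains in the $j$-panel of $L$, and $T_\Pi f(L)=f(L_{\bullet-1})$. Put
$$\theta_i=q^{n-i}\,T_i^{-1}\cdots T_{n-1}^{-1}\,T_\Pi\,T_1\cdots T_{i-1}\qquad(1\leq i\leq n).$$
These are $q^{(n-1)/2}$ times the Bernstein elements used in \cite{Yang}. They commute with each other. For $1\leq j<n$, the element $T_j$ commutes with $\theta_l$ if $l\neq j,j+1$, and
\begin{equation}\label{eq-bernstein}
(T_j-q)(T_j+1)=0,\qquad T_j\theta_jT_j=q\theta_{j+1}.
\end{equation}
See \cite{Lus}. Let $\iota$ be the anti-involution $T_w\mapsto T_{w^{-1}}$, which defines the contragredient $M^\vee$ of a module $M$. If $w_0\in S_n$ is the longest element, then
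\begin{equation}\label{eq-iota}
T_j=T_{w_0}T_{n-j}T_{w_0}^{-1},\qquad \iota(\theta_i)=q^{n-1}\,T_{w_0}\theta_{n+1-i}^{-1}T_{w_0}^{-1}.
\end{equation}
For $i=n$ the second formula holds because $T_{w_0}$ is $T_{n-1}\cdots T_1$ times an element commuting with $\theta_1$. The other cases follow from \eqref{eq-bernstein}.

\begin{lemma}\label{lemma-intertwine}
Let $M$ be a finite-dimensional $\cH$-module. Let $x$ be regular, and let $x'$ be a permutation of $x$ with $P_{x'}\subseteq P_x$.
\begin{enumerate}
\item If $M$ has no degenerate vector, an element of $\cH$ induces an injection $M^{x'}\to M^x$.
\item If $M^\vee$ has no degenerate vector, an element of $\cH$ induces a surjection $M^x\to M^{x'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Go from $x'$ to $x$ by a shortest sequence of adjacent transpositions $y\mapsto s_jy$. No pair of entries is exchanged twice, so $P_{x'}\subseteq P_x$ forces $y_j\neq qy_{j+1}$ at each step. It suffices to treat one step. By \eqref{eq-bernstein}, the element
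$$\tau=T_j(\theta_{j+1}-\theta_j)-(q-1)\theta_{j+1}=(\theta_j-\theta_{j+1})T_j+(q-1)\theta_{j+1}$$
satisfies $\theta_i\tau=\tau\theta_{s_j(i)}$. So it maps $M^y$ to $M^{s_jy}$ and $M^{s_jy}$ to $M^y$.

If the first map is not injective, its kernel contains an eigenvector $f$ of weight $y$. Then $T_jf=cf$ with $c=(q-1)y_{j+1}/(y_{j+1}-y_j)$. Since $c=-1$ would mean $y_j=qy_{j+1}$, we have $c=q$, and $f$ is degenerate.

If the second map is not surjective, there is a non-zero functional $f$ on $M$ with $f\circ\theta_i=y_if$ and $f\circ\tau=0$. In the same way $f\circ T_j=qf$. By \eqref{eq-iota}, the vector $T_{w_0}^{-1}f\in M^\vee$ is degenerate.
\end{proof}

For banal $\ell$ we use two standard facts \cite{Vig96,Vig98}. First, $V\mapsto V^I$ is an equivalence from the representations whose irreducible subquotients occur in unramified principal series to the $\cH$-modules. It takes parabolic induction to induction from the Hecke algebra of the Levi subgroup. Second, the Whittaker functor is exact. It is non-zero on a principal series, and zero on a representation induced from a character of a larger parabolic subgroup.

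\begin{lemma}\label{lemma-generic}
Let $\ell$ be banal, and let $V$ be an irreducible subquotient of an unramified principal series with regular parameter. If $V^I$ has no degenerate vector, then $V$ is Whittaker-generic.
\end{lemma}
\begin{proof}
Let $V_0$ be a Whittaker-generic constituent of the same principal series. A degenerate vector spans the Hecke module of a character of a Levi subgroup $\GL_1^{j-1}\times\GL_2\times\GL_1^{n-j-1}$. Since $V_0$ is not a quotient of a representation induced from such a character, $V_0^I$ has no degenerate vector.

The order of $q$ in $\Lambda^\times$ exceeds $n$. So we can choose a weight $x$ of the principal series in which $qa$ precedes $a$ whenever both are entries. Then $P_{x'}\subseteq P_x$ for every permutation $x'$ of $x$. By Lemma \ref{lemma-intertwine}(1), the weight $x$ occurs in both $V^I$ and $V_0^I$. It has multiplicity one in the principal series, so $V\simeq V_0$.
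\end{proof}

\subsection{Recollection on automorphic forms}

\begin{lemma}\label{lemma-support}
Assume (i) and $\cA_\fm^{\GL_n(O_F)}\neq0$. Then each irreducible subquotient $V$ of $\cA_\fm$ occurs in an unramified principal series whose weights are the orderings of the eigenvalues of $\rho_\fm(\Frob_v)$.
\end{lemma}
\begin{proof}
Functions lift to characteristic zero. So $V$ occurs in the reduction of $\pi_v$, for an automorphic representation $\pi$ over $\overline\QQ_\ell$ whose Hecke eigenvalues lift $\fm$. By \cite[Propositions 3.3.4 and 3.4.2]{CHT}, the semisimplified Langlands parameter $\varphi$ of $\pi_v\otimes|\det|^{(1-n)/2}$ reduces to $\rho_\fm|_{W_F}$ up to semisimplification. The latter is unramified, so inertia acts on $\varphi$ through a finite $\ell$-group, and hence tamely. The eigenvalues of a tame generator are permuted by $\zeta\mapsto\zeta^q$, so each satisfies $\zeta^{q^m-1}=1$ for some $1\leq m\leq n$. By (i) they equal $1$. Thus $\pi_v$ lies in the unramified principal series given by $\varphi$, and we reduce modulo $\ell$.
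\end{proof}

\begin{defn}\label{def-generic}
The ideal $\fm$ is \emph{cohomologically generic} if, for some prime $r\notin S$, its Satake parameter at $r$ is generic in the sense of \cite[Definition 1.1]{YZ}, that is, $H^2(W_{\QQ_r},\hat{\mathfrak g}/\hat{\mathfrak t})=0$. For $r$ split in $\sK$, this says that for each $w\mid r$ the eigenvalues $\alpha_i$ of $\rho_\fm(\Frob_w)$ satisfy $\alpha_i/\alpha_l\neq q_w$ for $i\neq l$, where $q_w$ is the norm of $w$.
\end{defn}

The condition is preserved when $\fm$ is twisted by a character, or replaced by its dual $\fm^\vee$. Up to a central twist, the Satake parameter is determined by $\rho_\fm$ at the places above $r$, by unramified base change \cite{Lab}. So Chebotarev's theorem allows us to take $r$ odd.

\begin{thm}[{\cite[Theorem 1.5]{YZ}}]\label{thm-YZ}
Consider a proper Shimura variety of abelian type whose level is hyperspecial at an odd prime $r\neq\ell$ and neat away from $r$. Suppose that $\ell$ exceeds the Coxeter numbers of the simple factors of the adjoint group. Then the cohomology with coefficients in $\Lambda$, localized at a generic Satake parameter at $r$, is concentrated in the middle degree.
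\end{thm}

For our groups the condition on $\ell$ reads $\ell>n$, and it follows from (i).

\subsection{The main statement}

\begin{thm}\label{thm-main}
Under (i), (iii), and (iv), the module $\cA_\fm^I$ has no degenerate vector of regular weight.
\end{thm}

The proof is given in \S\ref{s-proof}.

\begin{cor}\label{cor-main}
Theorems \ref{thm-A} and \ref{thm-B} hold.
\end{cor}
\begin{proof}
By (ii) and Lemma \ref{lemma-support}, all weights of $M=\cA_\fm^I$ are regular. By \eqref{eq-iota}, so are those of $M^\vee$. Summation over the finite set $\sG(\QQ)\backslash\sG(\AAA_f)/K^vI$ identifies $M^\vee$ with $\cA^I_{\fm^\vee}$. So neither $M$ nor $M^\vee$ has a degenerate vector, by Theorem \ref{thm-main}. Lemmas \ref{lemma-generic} and \ref{lemma-support} give Theorem \ref{thm-A}, and Lemma \ref{lemma-intertwine} gives Theorem \ref{thm-B}.
\end{proof}

\begin{rmk}
Yang takes the maps in Theorem \ref{thm-B} to be generators of the modules of all such operators over the completed center of $\cH$. Our operators are central multiples of these generators, so the generators are also surjective, respectively injective.
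\end{rmk}

\section{Sheaves on the Hecke stack}\label{s-sheaves}

\subsection{Braid objects}
A chain over a perfect $\FF_q$-algebra $R$ is defined as in \S\ref{ss-hecke}, with $L_a$ projective of rank $n$ over $W(R)$ and $L_a/L_{a-1}$ invertible over $R$. Let $\Hk$ be the stack of pairs $(L,L')$ of chains in the same $W(R)[1/p]$-module. Fixing $L$ gives the affine flag variety $\Fl$, which is an increasing union of perfections of projective varieties \cite{Zhu17,BS}. The stack $\Hk$ is its quotient by the Iwahori group.

Let $\cD$ be the category of constructible complexes on $\Hk_k$ supported on finitely many orbits. We write convolution as juxtaposition: $\cF\cF'$ is the direct image of $\cF(L,M)\otimes\cF'(M,L')$ under forgetting $M$. Let $\delta$ and $\Pi$ be the constant sheaves on the loci $L'=L$ and $L'=L_{\bullet-1}$. The chains $L'$ that agree with $L$ away from the index $j$ form a $\PP^1$. Let $C_j$ be the constant sheaf on this locus, and let $\Delta_j,\nabla_j$ be the $!$- and $*$-extensions of $\Lambda$ from its open part $L'\neq L$. No shifts are applied. There are fiber sequences
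\begin{equation}\label{eq-triangles}
\Delta_j\to C_j\to\delta,\qquad \delta\tw1\to C_j\to\nabla_j .
\end{equation}
As usual, $\Delta_j\nabla_j\simeq\delta\tw1\simeq\nabla_j\Delta_j$, and the $\Delta_j$ and $\Pi$ satisfy the relations of the extended affine braid group. A \emph{braid object} is a word in the objects $\Delta_j$, $\nabla_j$, $\Pi^{\pm1}$, $\delta\tw{\pm1}$. The braid objects corresponding to the $\theta_i$ are
$$J_i=\nabla_i\cdots\nabla_{n-1}\,\Pi\,\Delta_1\cdots\Delta_{i-1}.$$
Bernstein's relations hold in the braid group \cite[\S2]{Lus}. So, up to isomorphism, the $J_i$ commute with each other, and $\Delta_j$ commutes with $J_jJ_{j+1}$ and with $J_l$ for $l\neq j,j+1$. Moreover, if $\lambda_1\leq\dots\leq\lambda_n$, then $J^\lambda=\prod J_i^{\lambda_i}$ is, up to a twist $\tw m$, the $!$-extension of $\Lambda$ from an orbit of dimension $\sum_{a<b}(\lambda_b-\lambda_a)$. This implies
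\begin{equation}\label{eq-hom}
\Hom^\bullet(J_l,J_i)=\Hom^\bullet(J_i^{-1},J_l^{-1})=0\qquad(i<l).
\end{equation}
Indeed, for $\lambda$ strictly increasing, the orbit of $J^\lambda J_l$ has larger dimension than that of $J^\lambda J_i$, and so does not meet the support of $J^\lambda J_i$.

We shall compare eigenvalues of operators built from such isomorphisms, so we must fix their scalars. Put $\omega(\cF)=H^\bullet(\Fl,\cF)$. For a braid object $U$, this is a line in even degree with a preferred generator, the product of the unit and trace classes of its letters. Since the Iwahori group is connected, the Leray spectral sequence gives identifications
$$\omega(U\cF)=\omega(\cF)=\omega(\cF U)$$
up to an even shift. They are natural in $\cF$ and associative. An isomorphism $U_1\cF U_2\simeq U_3\cF U_4$ is \emph{normalized} if it induces the identity of $\omega(\cF)$. Since $\End(U)=\End(\delta)=\Lambda$, there is exactly one normalized isomorphism between two isomorphic braid objects. We always use this one, so all diagrams of such isomorphisms commute. It is compatible with the $\FF_q$-structures, because Frobenius acts on $\omega^{2m}(U)$ by $q^m$.

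\begin{lemma}\label{lemma-C}
Let $U$ be a braid object commuting with $\Delta_j$, whose image in $S_n$ is $1$ or $s_j$. Put $\epsilon=1$ or $-1$ accordingly. There is an isomorphism $UC_jU^{-1}\simeq C_j$ for which conjugation by $U$ fixes the maps $C_j\to\delta$ and $C_j\to\nabla_j$, and multiplies the maps $\Delta_j\to C_j$ and $\delta\tw1\to C_j$ by $\epsilon$.
\end{lemma}
\begin{proof}
The object $C_j$ is the cone of a generator of the line $\Hom(\delta[-1],\Delta_j)$, so an isomorphism exists. Scale it to be $1$ on $\omega^0(C_j)$, and let $\epsilon'$ be its effect on $\omega^2(C_j)$. Each of the four maps spans its $\Hom$ space. The first two are bijective on $\omega^0$, so they are fixed. The last two are bijective on $\omega^2$, so they are multiplied by $\epsilon'$.

The space $\Hom(\delta,\delta[2])$ has basis $\eta_a=c_1(L_a/L_{a-1})$, $1\leq a\leq n$, and conjugation permutes this basis through $S_n$. The composite $\delta\tw1\to C_j\to\delta$ is the Euler class $\eta_{j+1}-\eta_j$. Hence $\epsilon'=\epsilon$.
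\end{proof}

\subsection{Semistable nearby cycles}
Let $\cK=\varinjlim_m[\ell^m]_*\Lambda$ on $\GG_m$. Given a function $t$, let $\Psi(\cF)$ be the restriction to $t=0$ of the $*$-extension of $\cF\otimes t^*\cK$ from $t\neq0$. This unipotent nearby cycle functor commutes with proper direct image and pro-smooth pullback.

Let $\cQ$ be the quotient of $\AAA^n_{\ZZ_p}$ by the subtorus of $\GG_m^n$ that fixes $t=z_1\cdots z_n$. Let $\psi$ be the restriction of $\Psi(\Lambda)$ to the locus $p=t=0$ in $\cQ$. The $z_a$ define a normal crossings divisor on each of the regular substacks $\{p=0\}$ and $\cQ^{\rm ss}=\{t=p\}$. So the standard computation by purity \cite[\S3]{Ill} gives the following.
\begin{enumerate}[(a)]
\item The complex $\psi$ is the nearby cycle complex both of $t\colon\cQ_{\FF_p}\to\AAA^1$ and of $\cQ^{\rm ss}$ over $\ZZ_p$.
\item On the branch $z_i=0$, it is the tensor product, over $a\neq i$, of the $*$-extensions of $\Lambda$ from $z_a\neq0$.
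\end{enumerate}

Let $\Hk^1\subset\Hk$ be the locus where $L'_a\subset L_a$ has colength one for all $a$. The line bundles $Q_a=L_a/L'_a$, the maps $z_a\colon Q_{a-1}\to Q_a$, and the isomorphism $p\colon Q_n\simeq Q_0$ define a map $\Hk^1\to\cQ$. Here $z_a=0$ if and only if $L'_a=L_{a-1}$. Let $Z\in\cD$ be the pullback of $\psi$, and put
$$Z'(L,L')=Z(L',L)\tw{1-n}.$$
For fixed $L$, the locus $\Hk^1$ is the special fiber of Drinfeld's local model $\MM$, which classifies compatible invertible quotients $Q_a$ of the $L_a$. This is a projective $\ZZ_p$-scheme with generic fiber $\PP^{n-1}$, and it is smooth over $\cQ^{\rm ss}$; see \cite[Chapter 3]{RZ} and \cite{Gor}. By (a) and proper base change,
\begin{equation}\label{eq-omegaZ}
\omega(Z)=H^\bullet(\PP^{n-1},\Lambda),\quad\text{with $c_1(Q_0)$ acting as the hyperplane class.}
\end{equation}
Passing to dual lattices gives the same description of $\omega(Z')$, up to a shift.

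\begin{lemma}\label{lemma-filtration}
Over $\FF_q$, the objects $Z$ and $Z'$ have filtrations whose graded pieces, listed from subobject to quotient, are $J_n,\dots,J_1$ and $J_1^{-1},\dots,J_n^{-1}$.
\end{lemma}
\begin{proof}
Filter $Z$ by the extensions by zero from the open sets $\{z_a\neq0\text{ for all }a<i\}$. By (b), the $i$-th graded piece lives on $z_i=0$, and it is a $!$-extension along $z_a=0$ for $a<i$ and a $*$-extension for $a>i$. On this branch we reach $L'$ from $L$ by replacing $L_{a-1}$ with $L'_a$ for $a=i+1,\dots,n$, shifting the indices, and then doing the same for $a=1,\dots,i-1$. The replacement is trivial exactly when $z_a=0$. This identifies the branch with the tower of $\PP^1$-bundles that computes the convolution $J_i$, and the graded piece with $J_i$.

The opposite order of the branches gives the pieces $\Delta_i\cdots\Delta_{n-1}\Pi\nabla_1\cdots\nabla_{i-1}$. Exchanging $L$ and $L'$ turns these into $J_i^{-1}\tw{n-1}$.
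\end{proof}

\subsection{Centrality}

\begin{prop}\label{prop-central}
There are isomorphisms $Z\cF\simeq\cF Z$ and $Z'\cF\simeq\cF Z'$ of exact functors of $\cF\in\cD$, which are normalized when $\cF$ is a braid object.
\end{prop}
\begin{proof}
We treat $Z$. For $Z'$, reverse the direction of the map $g$ below.

\emph{The family.} Let $\widetilde\Hk$ classify an element $t\in R$, two chains $L,L'$, an isomorphism $\mu\colon\det L'_0\simeq\det L_0$, and a linear map $g\colon L'_0[1/p]\to L_0[1/p]$ such that
$$\det g=p^m(p+[t])\mu$$
for a locally constant integer $m$. Trivializing the chains presents $\widetilde\Hk$ as the quotient of an ind-affine scheme of matrices by a pro-smooth group. Both over $t=0$ and over $t\neq0$, the map $g$ is invertible and determines $\mu$. So these two parts are $\Hk$ and $\Hk\times\GG_m$, and each $\cF\in\cD$ gives a complex $\Psi(\cF)$ on $\Hk_k$. Let $\cM\subset\widetilde\Hk$ be the closed substack where $m=0$ and $g(L'_a)\subseteq L_a$ for all $a$. Over $t\neq0$ it is the support of $\delta$, and over $t=0$ it is $\Hk^1$.

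\emph{We have $\Psi(\delta)\simeq Z$.} The maps $z_a\colon L'_a/L'_{a-1}\to L_a/L_{a-1}$ induced by $g$, together with $\mu$, define a map $\cM\to\cQ_k$ over $\AAA^1$. We check that it is pro-smooth. After trivializing the chains, $g$ is a matrix over $W(R)$. Its reduction $\bar g$ is upper triangular with diagonal $(z_a)$, and the only equation is $\det g=p+[\det\bar g]$. As $p^2\nmid\det g$, locally some entry has a unit cofactor. Write that entry as $[u]+pw$. The equation is linear in $w$ and determines it uniquely. The remaining Witt coordinates, which include the $z_a$, are free.

Over $t=0$, the complexes $[L'_a/L'_{a-1}\to L_a/L_{a-1}]$ and $[Q_{a-1}\to Q_a]$ are quasi-isomorphic, so they give the same line bundle with section. The two trivializations of the product of these line bundles differ by a constant, since $\MM_k$ is projective and connected. Scaling by a constant does not change $\psi$ over $k$. So the claim follows from (a).

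\emph{The isomorphism.} Compose a point of $\cM$ with a point of $\Hk$, in either order. This gives two families mapping to $\widetilde\Hk$, and both maps are isomorphisms over $t\neq0$. Both are proper on the support of $\cF$, because the middle chain ranges over a closed subset of a finite union of Schubert varieties. Proper base change and the K\"unneth formula give
$$Z\cF\simeq\Psi(\cF)\simeq\cF Z .$$

\emph{Normalization.} Let $\cF=U$ be a braid object, and let $\sigma$ be the induced automorphism of $\omega(Z)$. Fix the first chain. The generator of $\omega(U)$ extends from $t\neq0$ to the whole of each family. In one case we pull it back from the first factor. In the other, integrating $U$ over the last chain gives the constant sheaf $\omega(U)$. The two extensions specialize to $1\in\omega(UZ)$ and $1\in\omega(ZU)$. Hence $\sigma(1)=1$.

Let $h_\cF\colon\cF\to\cF[2]$ be multiplication by the Chern class of the relative determinant of $L_0$ and $L_0'$, a line bundle on $\Hk$ constructed in \cite[\S5]{BS}. Determinants are multiplicative, so $h_{\cF\cF'}=h_\cF\cdot1+1\cdot h_{\cF'}$. Since $U$ is invertible, $h_U=\eta\cdot1_U$ for some $\eta\in\Hom(\delta,\delta[2])$. Now $\omega(\eta\cdot1_\cF)=0$ for every $\cF$, because the first chain is constant on $\Fl$. Naturality of $Z\cF\simeq\cF Z$ with respect to $\eta$ then gives $\omega(1_Z\cdot\eta)=0$. Thus $h_{UZ}$ and $h_{ZU}$ both act on $\omega(Z)$ as $h_Z$, and $\sigma$ commutes with $h_Z$. By \eqref{eq-omegaZ}, $\sigma=1$.
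\end{proof}

\begin{cor}\label{cor-filtered}
The isomorphisms $J_aZJ_a^{-1}\simeq Z$ and $J_aZ'J_a^{-1}\simeq Z'$ respect the filtrations of Lemma \ref{lemma-filtration}, and they are normalized on the graded pieces.
\end{cor}
\begin{proof}
Conjugation by $J_a$ preserves the isomorphism class of each piece, so the first assertion follows from \eqref{eq-hom}. The second holds because the lines $\omega(J_i)$ lie in distinct even degrees, and are therefore the homogeneous components of $\omega(Z)$. The same applies to $Z'$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{s-proof}

\subsection{Two signatures}\label{ss-signatures}
Suppose that $K^p$ is small enough for the moduli problems below to be representable. Suppose also that $K_p^v=\ZZ_p^\times\times\prod_wK_w$, with $K_w$ in the unit group of a maximal order of $\sD_w$.

Fix $\overline\QQ_p\simeq\CC$. This identifies the real places of $\sF^+$ with the embeddings $\sF\to\overline\QQ_p$ above $\wp$. By (iii), there are distinct embeddings $\kappa_0$ and $\kappa_1=\Frob_p\circ\kappa_0$ that induce $v$, where $\Frob_p$ is the arithmetic Frobenius. For $e\in\{0,1\}$, consider the signature
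$$(e,n-e)\text{ at }\kappa_0,\qquad(n-e,e)\text{ at }\kappa_1,\qquad(0,n)\text{ elsewhere.}$$
The group $\sG$ is the similitude group of a skew-Hermitian $\sD^{\rm op}$-module $\sV_0$ of rank one. Scaling the form by an element of $\sF^+$ does not change $\sG$, so we may assume that $\sV_0$ has the signature with $e=0$. There is a module $\sV_1$ with the signature $e=1$ and with $\sV_1\otimes\AAA_f\simeq\sV_0\otimes\AAA_f$. Indeed, the only obstruction is a sum of local invariants in $\ZZ/2$ \cite[\S2]{Kot86}, and we change two of them; compare \cite[Lemma 2.9]{HTX}.

Let $\cS_e$ over $W(k)$ be the PEL moduli scheme of abelian schemes $A$ attached to $\sV_e$, of level $K^v\GL_n(O_F)$. For $w\mid\wp$ with $w\neq v$, the group $A[w^\infty]$ is \'etale, and the level $K_w$ is imposed on it as in \cite[III.4]{HT}. By Morita equivalence $A[v^\infty]=\cG^n$, where $\cG$ is a $p$-divisible group of height $n[F:\QQ_p]$ with an action of $O_F$. Let $\cX_e$ classify in addition a chain of $O_F$-linear isogenies $\cG=\cG_0\to\dots\to\cG_n=\cG$ of degree $q$ with composite $p$, where all $\cG_a$ have the same signature.

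We recall the standard properties of these schemes \cite[\S\S5, 8]{Kot92}, \cite[Chapters 3, 6]{RZ}. They are proper, because $\sD$ is a division algebra. The scheme $\cX_0$ is finite \'etale, as are its analogues for partial chains, and $\cA^I$ is a $\TT^S\otimes\cH$-submodule of $H^0(\cX_{0,k},\Lambda)$. The geometric generic fiber $\Sh$ of $\cX_1$ is a finite union of Shimura varieties of dimension $d=2n-2$. The rank one pieces of the Hodge filtrations of the $\cG_a$ at $\kappa_0$ and $\kappa_1$ give a map
\begin{equation}\label{eq-local-model}
\cX_1\to(\cQ^{\rm ss}\times\cQ^{\rm ss})_{W(k)} .
\end{equation}
It is smooth, because the local model is the product of $\MM$ and its dual.

\begin{thm}\label{thm-nonvanishing}
Assume $\ell\nmid q+1$. If $\cA^I$ has a degenerate vector of regular weight killed by $\fm$, then $H^{d-2}(\Sh,\Lambda)_\fm\neq0$ or $H^{d-1}(\Sh,\Lambda)_\fm\neq0$.
\end{thm}

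\begin{proof}[Proof that Theorem \ref{thm-nonvanishing} implies Theorem \ref{thm-main}]
Suppose that $\cA_\fm^I$ has a degenerate vector $f$ of regular weight. The actions of $\TT^S$ and of the factor $\ZZ_p^\times$ commute with $\cH$. So we may choose $f$ killed by $\fm$, with $\ZZ_p^\times$ acting through a character. Multiply $f$ by a suitable Dirichlet character of $p$-power conductor, composed with the similitude character. This makes $f$ invariant under $\ZZ_p^\times$, does not affect the action of $\cH$, and preserves (iv). After shrinking $K^v$ at the primes in $S$, we are in the situation above. Then Theorem \ref{thm-nonvanishing} contradicts Theorem \ref{thm-YZ}.
\end{proof}

From now on we assume only (iii) and $\ell\nmid q+1$.

\subsection{Cohomology of Shimura varieties via lattice chains}
Let $R$ be a perfect $k$-algebra and $A\in\cS_e(R)$. The covariant Dieudonn\'e module of $\cG$ is a sum $\bigoplus_i\DD_i$ over the embeddings $\Frob_p^i\circ\kappa_0$. Let $\Ver$ be the Verschiebung. The Lie algebra $\DD_i/\Ver\DD_{i+1}$ has rank $e$ for $i=0$, rank $n-e$ for $i=1$, and rank $0$ otherwise. Put
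$$N(A)=\DD_0[1/p],\qquad\phi=p\Ver^{-[F:\QQ_p]},\qquad L_0=\phi^{-1}\DD_0=p^{-1}\Ver^2\DD_2,\qquad M_0=\Ver\DD_1 .$$
Then $\phi$ is bijective and semilinear for the $q$-Frobenius, and
\begin{equation}\label{eq-lattices}
L_0\supseteq M_0\subseteq\phi L_0,\quad\text{with both inclusions of colength $e$.}
\end{equation}
The two quotients are pieces of the Hodge filtration: $\phi L_0/M_0=\DD_0/\Ver\DD_1$, and $L_0/M_0$ is a Frobenius twist of $\Ver\DD_2/p\DD_1$.

Call a quasi-isogeny a \emph{$v$-isogeny} if it respects the PEL structures and induces isomorphisms on the $p$-divisible groups away from $v$ and $v^c$. Take any pair of lattices in $N(A)$ satisfying \eqref{eq-lattices}, for either value of $e$. By the formulas above it defines a Dieudonn\'e lattice. Over a perfect ring, $p$-divisible groups are equivalent to Dieudonn\'e modules \cite[Theorem 6.4]{Lau}. So we can modify $A$ at $v$, and dually at $v^c$, and obtain a point of $\cS_e(R)$ with a $v$-isogeny to $A$. Thus such pairs of lattices correspond bijectively to such points.

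Let $\cY(R)$ be the groupoid of pairs $(A,L)$, with $A\in\cS_1(R)$ and $L$ any chain in $N(A)$. The morphisms are the $v$-isogenies that match the chains. Define $\cY_2$ in the same way with two chains $L,M$. For $\cF\in\cD$, put
$$E(\cF)=R\Gamma\big(\cY,\cF(L,\phi L)\big).$$
This is an exact functor, and by proper base change
$$E(\cF\cF')=R\Gamma\big(\cY_2,\cF(L,M)\otimes\cF'(M,\phi L)\big).$$
The algebra $\TT^S$ acts through finite \'etale correspondences that do not change $N(A)$ or the chains. So it commutes with all the maps below.

\begin{prop}\label{prop-E}
The following hold, compatibly with $\TT^S$.
\begin{enumerate}
\item $H^mE(ZZ')=H^{m+d}(\Sh,\Lambda)$.
\item $E(\delta)=H^0(\cX_{0,k},\Lambda)$, in degree $0$.
\item $E(C_j)$ is the cohomology of a disjoint union of projective lines, one for each $j$-panel in $\cX_0(k)$. The map to $E(\delta)$ is restriction to the $q+1$ points of each panel.
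\end{enumerate}
\end{prop}
\begin{proof}
Apply the bijection above to each member of a chain. The locus in $\cY_2$ where $L_a\supset M_a\subset\phi L_a$ have colength one becomes the perfection of $\cX_{1,k}$. By \eqref{eq-local-model}, property (a), and the K\"unneth formula \cite[\S4]{Ill}, the nearby cycle complex of $\cX_1$ is $Z(L,M)\otimes Z(\phi L,M)$. The Frobenius twist does not matter, since $\psi$ is defined over $\FF_p$. As $\cX_1$ is proper, (1) follows.

The locus $\phi L=L$ in $\cY$ becomes $\cX_{0,k}$. Here every point of $\cX_{0,k}$ is reached, because its lattices $L_0\supset L_{-1}$ satisfy \eqref{eq-lattices} with $e=1$. This gives (2). On the support of $C_j$, the $L_a$ with $a\not\equiv j$ are $\phi$-stable, and $L_j/L_{j-1}$ is an arbitrary line in $L_{j+1}/L_{j-1}$. This gives (3).
\end{proof}

\subsection{Partial Frobenius}
If $\cF$ is defined over $\FF_q$, then $\cF(\phi L,\phi M)\simeq\cF(L,M)$. So pullback along the automorphism $(A,L,M)\mapsto(A,M,\phi L)$ of $\cY_2$ gives an isomorphism
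$$c_\cF\colon E(\cF'\cF)\xrightarrow{\ \sim\ }E(\cF\cF').$$
It is natural in $\cF'$, and in $\cF$ for maps defined over $\FF_q$. Using three chains, one sees that $c_{\cF_1\cF_2}=c_{\cF_1}c_{\cF_2}$. Taking $\cF'=\delta$ gives the \emph{Frobenius} $\Phi$ of $E(\cF)$. It is the identity on $E(\delta)$.

For a braid object $U$, let
$$\gamma_U\colon E(\cF)=E(\cF U^{-1}U)\xrightarrow{\ c_U\ }E(U\cF U^{-1}).$$
This is natural in $\cF$, and $\gamma_{UU'}=\gamma_U\gamma_{U'}$ and $\gamma_{\delta\tw1}=q$. When \S\ref{s-sheaves} provides an isomorphism $U\cF U^{-1}\simeq\cF$, we compose it with $\gamma_U$ to get an automorphism $\Theta_U$ of $E(\cF)$. For a convolution we use the product of these isomorphisms. By naturality of $c_U$,
\begin{equation}\label{eq-key}
\Theta_U\text{ acts on }E(U\cF)\text{ as }\quad E(U\cF)\simeq E(\cF U)\xrightarrow{\ c_U\ }E(U\cF).
\end{equation}
In particular $\Theta_U=\Phi$ on $E(U)$. We write $\Theta_a=\Theta_{J_a}$.

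\begin{lemma}\label{lemma-hecke}
On $E(\delta)$ we have $\Theta_\Pi=T_\Pi$ and $\Theta_{\Delta_j}=T_j$. Hence $\Theta_a=\theta_a$.
\end{lemma}
\begin{proof}
The first equality is immediate from the definitions. Put $\Theta=\Theta_{\Delta_j}$. It equals $\Phi$ on $E(\Delta_j)$. It equals $q\Phi^{-1}$ on $E(\nabla_j)$, since $\Delta_j\nabla_j\simeq\delta\tw1$. We apply Lemma \ref{lemma-C} with $\epsilon=-1$.

The space $H^0E(C_j)$ consists of the functions that are constant on $j$-panels. It embeds in both $E(\delta)$ and $H^0E(\nabla_j)$, compatibly with $\Theta$ and $\Phi$. So $\Theta=q$ on it. The quotient $E(\delta)/H^0E(C_j)$ embeds in $H^1E(\Delta_j)$ by the boundary map of \eqref{eq-triangles}, which commutes with $\Phi$ and anticommutes with $\Theta$. So $\Theta=-1$ on the quotient. Finally, $\Theta$ preserves the kernel of the Gysin map $E(\delta)\to H^2E(C_j)$. This kernel consists of the functions with sum zero on each panel, and it is a complement to $H^0E(C_j)$ because $\ell\nmid q+1$. These properties characterize $T_j$.
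\end{proof}

\subsection{End of the proof}
Suppose that $\TT^S$ and some automorphisms act on a vector space. We say that a system of eigenvalues \emph{occurs} in it if it is the character of a one-dimensional subquotient, for these operators and the inverses of the automorphisms. A system that occurs in the middle term of an exact sequence occurs in one of the two neighboring terms. The automorphisms need not commute. We write $(\fm,y)$ for the system in which $\fm$ acts by zero and $\Theta_a$ acts by $y_a$.

\begin{prop}\label{prop-rank-one}
Let $f\in E(\delta)$ be a degenerate vector of weight $x$, killed by $\fm$, with $T_jf=qf$. Then $(\fm,s_jx)$ occurs in $H^{-1}E(J_{j+1}J_j^{-1})$, or $(\fm,x)$ occurs in $H^{-2}E(J_jJ_{j+1}^{-1})$.
\end{prop}
\begin{proof}
Drop the index $j$ from $\Delta_j,\nabla_j,C_j$, and put $\Omega=J_{j+1}\Delta^{-1}$. Then
$$J_j=\nabla\Omega,\qquad J_{j+1}=\Omega\Delta,\qquad J_jJ_{j+1}=\Omega^2\tw1 .$$
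Write $E(\cF,\cF')=E(\Omega\cF\Omega^{-1}\cF')$.

\emph{The operators.} Let $U$ range over $J_jJ_{j+1}$ and the $J_l$ with $l\neq j,j+1$. These objects commute with $\Delta$ and $\Omega$. By Lemma \ref{lemma-C} with $\epsilon=1$, conjugation by $U$ preserves the fiber sequence $\Delta\to C\to\delta$ and the map $C\to\nabla$. So for $\cF$ in this diagram, $E(\cF,\cF)$ carries the operators $\Theta_U$, and also
$$\Xi\colon E(\Omega\cF\cdot\Omega^{-1}\cF)\simeq E(\Omega^{-1}\cF\cdot\Omega\cF)\xrightarrow{\ c_{\Omega\cF}\ }E(\Omega\cF\cdot\Omega^{-1}\cF),$$
where the first map moves $\Omega^2$ across $\cF$. All these operators are functorial on the diagram. For $\cF=\delta,\Delta,\nabla$ we have $\Xi=\Theta_{\Omega\cF}$ by \eqref{eq-key}. By Lemma \ref{lemma-hecke}, $f\in E(\delta,\delta)=E(\delta)$ is an eigenvector for all of them. Since $x_{j+1}=qx_j$ by \eqref{eq-bernstein}, we get $\Xi f=\theta_{j+1}T_j^{-1}f=x_jf$. Let $\chi$ be the system of eigenvalues of $\TT^S$, the $\Theta_U$, and $\Xi$ on $f$.

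\emph{Excision.} Let $B$ be the cone of $E(\Delta,\Delta)\to E(C,C)$. It maps equivariantly to $E(\delta,\delta)$. Since $E(-,-)$ is exact in each variable,
$$B=E(C,\delta)\times_{E(\delta,\delta)}E(\delta,C).$$
So $H^0(B)$ is the intersection of $\Theta_\Omega H^0E(C)$ and $H^0E(C)$ inside $E(\delta)$. As $T_jf=qf$ and $\ell\nmid q+1$, the function $f$ is constant on $j$-panels. It is also an eigenvector of $\Theta_\Omega$. Hence $f\in H^0(B)$, and $\chi$ occurs in $H^1E(\Delta,\Delta)$ or in $H^0E(C,C)$.

By \eqref{eq-triangles}, the fibers of the maps $E(C,C)\to E(\nabla,C)\to E(\nabla,\nabla)$ are isomorphic to $E(C)[-2]$ and $E(\nabla)[-2]$. They lie in degrees $\geq2$. So $H^0E(C,C)=H^0E(\nabla,\nabla)$.

\emph{The two cases.} We have $E(\Delta,\Delta)=E(J_{j+1}J_j^{-1})[-2]$, with $\Xi=\Theta_{j+1}$. Here $\chi$ is the system $(\fm,s_jx)$. The map $\gamma_{\Omega^{-1}}$ identifies $E(\nabla,\nabla)$ with $E(\nabla\Omega^{-1}\nabla\Omega)=E(J_jJ_{j+1}^{-1})[-2]$. It commutes with the $\Theta_U$ and takes $\Xi$ to $\Theta_{\nabla\Omega}=\Theta_j$. Here $\chi$ is the system $(\fm,x)$.
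\end{proof}

\begin{prop}\label{prop-survive}
If $y$ is regular and $(\fm,y)$ occurs in $H^mE(J_iJ_l^{-1})$, then it occurs in $H^mE(ZZ')$.
\end{prop}
\begin{proof}
Suppose that a system occurs in $H^m$ of one graded piece of a finitely filtered complex, and in no cohomology group of the other pieces. By the long exact sequences, it then occurs in $H^m$ of the whole complex. We use this twice, with the filtrations of Lemma \ref{lemma-filtration}. By Corollary \ref{cor-filtered}, the $\Theta_a$ act on the filtered complexes in question.

The complex $E(J_iZ')$ has graded pieces $E(J_iJ_b^{-1})$, and $\Phi$ acts on the $b$-th piece as $\Theta_i\Theta_b^{-1}$. Extend $(\fm,y)$ by $\Phi\mapsto y_i/y_l$. As $y$ is regular, this system occurs only for $b=l$. So $(\fm,y)$ occurs in $H^mE(J_iZ')$.

The complex $E(ZZ')$ has graded pieces $E(J_bZ')$. Proposition \ref{prop-central} gives an automorphism
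$$\Phi'\colon E(\cF Z')\simeq E(Z'\cF)\xrightarrow{\ c_\cF\ }E(\cF Z'),$$
natural in $\cF$ over $\FF_q$. So $\Phi'$ acts on the filtered complex. By \eqref{eq-key}, it acts on the $b$-th piece as $\Theta_b$. Extend $(\fm,y)$ by $\Phi'\mapsto y_i$. This system occurs only for $b=i$, and therefore it occurs in $H^mE(ZZ')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nonvanishing}]
By Proposition \ref{prop-E}(2), the given vector lies in $E(\delta)$. Its weight $x$ is regular, and so is $s_jx$. By Propositions \ref{prop-rank-one} and \ref{prop-survive}, $\fm$ lies in the support of $H^{-1}E(ZZ')$ or of $H^{-2}E(ZZ')$. By Proposition \ref{prop-E}(1), these groups are $H^{d-1}(\Sh,\Lambda)$ and $H^{d-2}(\Sh,\Lambda)$.
\end{proof}

\end{document}
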